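\documentclass[amsmath,amssymb]{revtex4}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\title{Classification and realization of large-time patterns of higher-order lumps in the Kadomtsev--Petviashvili I equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Large-time patterns of higher-order lumps in the KP-I equation are classified for every index vector, with no assumption on the internal parameters. The inner region of a solution consists of nested layers around a bound state, and each layer is an Adler--Moser root structure that expands as a power of time. It is shown that, conversely, every compatible list of layers, with any bound state of the remaining order at its center, is realized for the given index vector. The parameters that realize it form a smooth irreducible variety of explicit codimension, and a finite algorithm finds them. In particular, the radii, orientations and admissible expansion rates of concentric rings can all be prescribed. A selection rule then lists the possible sizes of the layers, and the codimension of each type of pattern is computed. The concentric rings of Yang and Yang are the only type of codimension zero.
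\end{abstract}
\maketitle

\section{Introduction}

The Kadomtsev--Petviashvili I (KP-I) equation
\begin{equation}\label{KPI}
(u_t+6uu_x+u_{xxx})_x-3u_{yy}=0
\end{equation}
models long, weakly two-dimensional waves in plasmas and on shallow water with strong surface tension \cite{KP,AS}. Its basic localized solution is the fundamental lump \cite{Manakov,SA}, which can be normalized to
\begin{equation}\label{u1}
u_1(x,y,t)=2\partial_x^2\ln\left[(x-12t)^2+4y^2+\tfrac14\right].
\end{equation}
Lumps with a common asymptotic velocity may form bound states \cite{PS}, or they may scatter anomalously and drift apart as a fractional power of time \cite{GPS,ACTV}. Such solutions are called higher-order lumps. They are labelled by an index vector $\Lambda$ and by complex internal parameters $a_{i,j}$. Pelinovsky \cite{Pel} related fractional-power scattering to slow motion along stationary manifolds of the Calogero--Moser system.

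The large-time patterns of these solutions have been determined in two regimes. When $a_{i,j}$ does not depend on $i$, Yang and Yang \cite{YY22} found an outer region governed by a Wronskian--Hermite polynomial and a triangular inner region; see also \cite{CZ22,CZ23}. The same authors later showed \cite{YY24} that the inner region consists of concentric rings, provided that certain minors built from the $a_{i,1}$ avoid exceptional values. A ring of $2m+1$ lumps then expands as $|t|^{m/(2m+1)}$. They noted that other parameters give other patterns, and left those cases open. More recent work treats large parameters at bounded time \cite{YY26} and solutions with up to six lumps \cite{QW}. Adler--Moser polynomials \cite{AM} are known to describe rogue waves with large parameters \cite{YYAM,LL,YY25}.

In this paper we determine, for each $\Lambda$, exactly which patterns occur. The answer depends on $\Lambda$ only through one integer $d$. The main step is the inverse problem: we construct a solution with any prescribed admissible pattern, and we describe the set of all such solutions. The construction uses the additional KP symmetries of Orlov and Schulman \cite{OS}. Suitable ones change the pattern on one length scale without disturbing any larger scale. We also derive a selection rule for the sizes of the layers and a formula for the codimension of each type of pattern. No assumption on the simplicity of polynomial roots is needed for these results.

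Section~\ref{sec2} rewrites the solutions in terms of spaces of polynomials. Section~\ref{sec3} states the classification and its meaning for the wave field, and Sec.~\ref{sec4} gives the proofs. Section~\ref{sec5} states the selection rule and the codimension formula, which are proved in Sec.~\ref{sec6}. Section~\ref{sec7} summarizes the results and their scope.

\section{Preliminaries}\label{sec2}

We start from the solution formula of \cite{YY22}. It is Lemma~1 of \cite{YY24}, with the Schur polynomials replaced by their generating function. The symbol $[\epsilon^k]$ extracts a Taylor coefficient.

\begin{lem}\label{L1}
Let $\Lambda=(n_1,\dots,n_N)$ consist of distinct positive integers, and let $a_{i,j}$ $(1\le j\le n_i)$ be complex constants. Put
\begin{gather*}
\theta=(e^\epsilon-1)x+\ii(e^{2\epsilon}-1)y-4(e^{3\epsilon}-1)t,\\
\Phi_{i,\nu}=[\epsilon^{n_i}]\,\tanh^\nu(\epsilon/2)\exp\Big(\theta+\sum_ja_{i,j}\epsilon^j\Big),\qquad
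\sigma=\det_{1\le i,j\le N}\Big(\sum_{\nu\ge0}\Phi_{i,\nu}\Phi_{j,\nu}^*\Big).
\end{gather*}
Then $\sigma>0$, $(D_xD_t+D_x^4-3D_y^2)\sigma\cdot\sigma=0$, and $u_\Lambda=2\partial_x^2\ln\sigma$ solves Eq.~(\ref{KPI}).
\end{lem}

We use the variables
\[
\hat x=x-12t,\qquad z=\hat x+2\ii y,\qquad T=-12t.
\]
With $\eta=e^\epsilon-1$ we have $\theta=z\eta+\ii y\eta^2+T(\eta^2+\eta^3/3)$. We therefore replace $\epsilon$ by $w=\eta\sqrt{1+\eta/3}=\epsilon+\frac23\epsilon^2+\cdots$. Then
\begin{equation}\label{theta}
\theta=zw+Tw^2+\hat x\,\alpha(w)+y\,\beta(w),\qquad
\tanh(\epsilon/2)=h(w)=\tfrac12\left(w-\tfrac23w^2+\cdots\right),
\end{equation}
where $\alpha$ and $\beta$ are fixed series of order $O(w^2)$. Define
\begin{equation}\label{defp}
p_i(\xi)=[\epsilon^{n_i}]\exp\Big(\xi w+\sum_ja_{i,j}\epsilon^j\Big).
\end{equation}
The coefficient of $\xi^{n_i-j}/(n_i-j)!$ in $p_i$ is $a_{i,j}$ plus a polynomial in $a_{i,1},\dots,a_{i,j-1}$. We may thus identify the parameter space with
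\[
\X=\{p=(p_1,\dots,p_N):\ p_i=\xi^{n_i}/n_i!+\text{lower terms}\}.
\]
Writing $\partial=d/d\xi$, we get
\begin{equation}\label{Phi}
\Phi_{i,\nu}=\big(h(\partial)^\nu e^{\theta(\partial)}p_i\big)(0).
\end{equation}
All operators act on the space $\mathcal P$ of polynomials of degree at most $\max n_i$, so every series in $\partial$ terminates. This is the usual Grassmannian description of KP solutions \cite{SW}.

Put $\Delta_k=k(k+1)/2$. For $\kappa=(\kappa_1,\kappa_3,\dots,\kappa_{2k-1})\in\C^k$ let $K(w)=\sum_j\kappa_jw^j$. The Adler--Moser polynomial $\Theta_k(\zeta;\kappa)$ is the monic multiple of
\[
\Wr\big[e^{K(\partial)}\xi,\ e^{K(\partial)}\xi^3,\ \dots,\ e^{K(\partial)}\xi^{2k-1}\big](\zeta),
\]
and $\Theta_0=1$. Its degree is $\Delta_k$. The next facts are classical \cite{AM,SW}; we include short proofs.

\begin{lem}\label{L2}
(a) $\Theta_k$ is homogeneous when $\zeta$ has weight $1$ and $\kappa_j$ has weight $j$. For odd $j\le2k-1$, the coefficient of $\zeta^{\Delta_k-j}$ is a nonzero multiple of $\kappa_j$ plus a polynomial in $\kappa_1,\dots,\kappa_{j-2}$. Hence $\kappa$ is a polynomial function of the coefficients of $\Theta_k$.

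(b) Every $N$-dimensional space $U$ of polynomials with $\partial^2U\subset U$ has the form
\[
U_{N,k}(\kappa)=e^{K(\partial)}\spn\{1,\xi,\dots,\xi^{g-1},\ \xi^{g+1},\xi^{g+3},\dots,\xi^{g+2k-1}\},\qquad g=N-k.
\]
Its Wronskian is a multiple of $\Theta_k(\cdot\,;\kappa)$.
\end{lem}

\begin{proof}
(a) Homogeneity follows by rescaling $\xi$. The term linear in $\kappa_j$ is a sum of Wronskians of monomials, in each of which one exponent $2i-1\ge j$ is lowered by $j$. Restoring increasing order always takes $(j-1)/2$ transpositions. A Wronskian of monomials in increasing order has a positive coefficient, so the terms do not cancel.

(b) The set of degrees in $U$ contains $\nu-2$ together with each $\nu\ge2$. Any such set has the form
\begin{equation}\label{set}
\{0,1,\dots,g-1\}\cup\{g+1,g+3,\dots,g+2k-1\},
\end{equation}
where $g$ is the least missing integer. So $U$ contains all polynomials of degree less than $g$, and $\partial^gU$ is $\partial^2$-invariant with degrees $1,3,\dots,2k-1$. The latter space is spanned by the even-order derivatives of one element $e^{G(\partial)}\xi^{2k-1}$, where $G(0)=0$. The even part of $G$ preserves the span of the odd monomials, and the odd part gives $K$. Finally, $U$ and $\partial^gU$ have proportional Wronskians.
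\end{proof}

\section{The complete list of large-time patterns}\label{sec3}

\subsection{Notations}

Let $k_{odd}$ and $k_{even}$ count the odd and even entries of $\Lambda$. As in \cite{YY24}, define $d\ge0$ by
\[
2d+1=|2(k_{odd}-k_{even})+1|.
\]
Thus $d=N$ for $\Lambda=(1,3,\dots,2N-1)$. The Wronskian--Hermite polynomial $W_\Lambda$ is proportional to $\Wr[e^{\partial^2}\xi^{n_1},\dots,e^{\partial^2}\xi^{n_N}]$. It vanishes at the origin to order exactly $\Delta_d$ \cite{BDS,YY22}.

To $p\in\X$ we attach the polynomial
\begin{equation}\label{defW}
W(z,T)=\Wr\big[e^{T\partial^2}p_1,\dots,e^{T\partial^2}p_N\big](z)=\sum W_{ij}z^iT^j.
\end{equation}
Its leading coefficient in $z$ is a nonzero constant that depends only on $\Lambda$. For $0\le q\le\frac12$, let $P_q(\zeta)$ be the monic multiple of $\sum W_{ij}\zeta^i$, summed over the nonzero terms for which $qi+j$ is largest. These polynomials are read from the Newton polygon of $W$. They are monomials except at finitely many $q$. For $q'$ slightly below $q$, $P_{q'}$ is the lowest power of $\zeta$ in $P_q$, and for $q'$ slightly above $q$ it is the highest. Also, $P_{1/2}$ is a multiple of $W_\Lambda$.

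\medskip\noindent\textbf{Definition.} A \emph{pattern} $\Pi$ of order $d$ consists of
\[
d=k_0>k_1>\dots>k_L\ge0,\qquad \tfrac12>q_1>\dots>q_L>0\qquad(L\ge0),
\]
with integers $k_r$, together with vectors $\kappa^{(r)}\in\C^{k_{r-1}}$ and $\kappa^c\in\C^{k_L}$. For $1\le r\le L$ we require:
\begin{enumerate}
\item[(P1)] $\kappa^{(r)}_j=0$ unless $jq_r\in\Z$;
\item[(P2)] $\Theta_{k_{r-1}}(\zeta;\kappa^{(r)})$ vanishes at $\zeta=0$ to order exactly $\Delta_{k_r}$.
\end{enumerate}
Put $q_0=\frac12$ and $q_{L+1}=0$. A solution \emph{has the pattern} $\Pi$ if
\begin{equation}\label{has}
P_q=\begin{cases}
\Theta_{k_{r-1}}(\zeta;\kappa^{(r)}),& q=q_r,\quad 1\le r\le L,\\
\zeta^{\Delta_{k_r}},& q_{r+1}<q<q_r,\quad 0\le r\le L,\\
\Theta_{k_L}(\zeta;\kappa^c),& q=0.
\end{cases}
\end{equation}
The nonzero roots of $P_{q_r}$ form the $r$-th \emph{layer}. Layer $0$ is the outer region.

\medskip
Set $Q_i=q_r$ for $k_r<i\le k_{r-1}$, set $Q_i=0$ for $i\le k_L$, and define
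\begin{equation}\label{defM}
M=\sum_{i=1}^d\Big(i-\big\lceil(2i-1)Q_i\big\rceil\Big).
\end{equation}

Lastly, let $B_k(\hat x,y;\kappa)$ be the solution with $\Lambda=(1,3,\dots,2k-1)$ and $p_i=e^{K(\partial)}\xi^{2i-1}/(2i-1)!$. It does not depend on $T$, because $e^{T\partial^2}$ preserves the span of these $p_i$. We call it a bound state of order $k$; these are the travelling multi-lump waves going back to \cite{PS}. The wave $B_1$ is a fundamental lump, and we set $B_0=0$.

\subsection{Main results}

\begin{thm}\label{T1}
Let $\Lambda$ be any index vector.
\begin{enumerate}
\item[(a)] For all values of the internal parameters, $u_\Lambda$ has exactly one pattern, and its order is $d$.
\item[(b)] Every pattern $\Pi$ of order $d$ is the pattern of some $u_\Lambda$. The set $\X_\Pi$ of parameters with this pattern is algebraic, and there is a polynomial bijection with polynomial inverse
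\[
\X_\Pi\times\C^M\longrightarrow\X .
\]
In particular, $\X_\Pi$ is nonempty, smooth and irreducible, and its complex codimension is $M$.
\end{enumerate}
\end{thm}

The proof of (b) is constructive. It takes any starting parameters into $\X_\Pi$ by $M\le\Delta_d$ explicit linear transformations.

The next theorem shows that the pattern describes the wave field. By (P1), each $q_r$ with $r\ge1$ is a fraction with odd denominator, so $\rho_r=T^{q_r}$ has a real value for both signs of $T$. For $\rho_0$ we take either square root of $T$.

\begin{thm}\label{T2}
Let $u_\Lambda$ have the pattern $\Pi$, and let $0\le r\le L$. The following statements hold as $t\to\pm\infty$.
\begin{enumerate}
\item[(i)] If a disc $D$ contains $\mu$ roots of $P_{q_r}$, counted with multiplicity, and has none on its boundary, then
\[
\iint_{z\in\rho_rD}u_\Lambda^2\,dx\,dy\longrightarrow16\pi\mu=\mu\iint u_1^2\,dx\,dy .
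\]
\item[(ii)] Fix $\delta>0$, and remove the discs $|z-\zeta_0\rho_r|\le\delta|\rho_r|$ for all roots $\zeta_0$ in all layers. On the rest of the plane, $|u_\Lambda|\le C_\delta(1+|z|^2)^{-1}$.
\item[(iii)] Let $\zeta_0\ne0$ be a simple root of $P_{q_r}$, and let $z(T)\sim\zeta_0\rho_r$ be the corresponding root of $W(\cdot\,,T)$. For small $\delta$, uniformly on the disc $|z-\zeta_0\rho_r|\le\delta|\rho_r|$,
\begin{equation}\label{profile}
u_\Lambda=u_1(x-x_0,y-y_0,t)+O(|t|^{-q_r}),
\end{equation}
where
\begin{equation}\label{position}
x_0+2\ii y_0=z(T)+\tfrac23(N-1)+O\big(|t|^{-q_r}+|t|^{2q_r-1}\big).
\end{equation}
\item[(iv)] For bounded $z$,
\[
u_\Lambda=B_{k_L}(\hat x,y;\kappa^c+\kappa^0)+O(|t|^{-1}),\qquad \kappa^0_j=(N-k_L)\,[w^j]\ln\frac{2h(w)}{w}.
\]
\end{enumerate}
\end{thm}

When the roots in all layers are simple, (ii)--(iv) show that $u_\Lambda$ differs from the sum of the bound state and the fundamental lumps by $o(1)$, uniformly in the plane. Between $t=-\infty$ and $t=+\infty$, an inner layer is restored if the numerator of $q_r$ is even, and it is reflected through the center if the numerator is odd.

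The simplest patterns are rings. If only $\kappa_{2k-1}$ is nonzero and $k\ge2$, then $\Theta_k$ is linear in that parameter. Lemma~\ref{L2}(a) gives $\Theta_k=\zeta^{\Delta_{k-2}}(\zeta^{2k-1}-\gamma)$, where $\gamma\neq0$ is arbitrary. Theorems~\ref{T1} and \ref{T2} therefore have the following consequence.

\begin{cor}\label{C1}
Let $0\le L\le d/2$ and $j_r=2d+3-4r$. Choose any integers $l_r$ with
\[
\tfrac12>l_1/j_1>\dots>l_L/j_L>0,
\]
any nonzero complex numbers $\gamma_r$, and any bound state of order $d-2L$. Then some $u_\Lambda$ has an inner region made of $L$ concentric rings around this bound state. The $r$-th ring carries $j_r$ fundamental lumps, located to leading order at the roots of $z^{j_r}=\gamma_rT^{l_r}$.
\end{cor}

The patterns in Theorems~1 and 2 of \cite{YY24} are the case $L=\lfloor d/2\rfloor$, $l_r=(j_r-1)/2$. Theorem~\ref{T2} is also sharper in that case. On a ring of $2m+1$ lumps, the error in the lump profile improves from $O(|t|^{-1/(2m+1)})$ to $O(|t|^{-m/(2m+1)})$. The leading-order position in \cite{YY24} has the absolute error $O(|t|^{(m-1)/(2m+1)})$, whereas the error in Eq.~(\ref{position}) is $O(|t|^{-1/(2m+1)})$.

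\subsection{An example}

\textbf{Example 1.} Let $\Lambda=(1,3,5)$ and $e_k=\xi^k/k!$. After a translation of $\xi$ and a triangular change of basis,
\[
p_1=e_1,\qquad p_2=e_3+c_1e_2+c_2,\qquad p_3=e_5+c_3e_4+c_4e_2+c_5 .
\]
Under $e^{T\partial^2}$ the span keeps this form, with $c_2,c_4,c_5$ replaced by
\[
C_2=c_2+c_1T,\qquad C_4=c_4+(c_3-c_1)T,\qquad C_5=c_5+(c_4-c_2)T+\left(\tfrac12c_3-c_1\right)T^2 .
\]
Expanding the Wronskian gives
\[
W=\frac{z^6}{45}+\Big(\frac{c_1}{20}+\frac{c_3}{24}\Big)z^5+\frac{c_1c_3}{8}z^4-\frac{C_2+C_4}{6}z^3-\frac{c_3C_2}{2}z^2+C_5z+c_1C_5-C_2C_4 .
\]
There are four cases.
\begin{enumerate}
\item If $c_3\ne2c_1$, five lumps lie on the ring $z^5\sim-45(\frac12c_3-c_1)T^2$, and one stays near the center. This is the case of \cite{YY24}.
\item If $c_3=2c_1\ne0$, then $P_{1/3}=\zeta^6-15c_1\zeta^3-45c_1^2$. This is the triangle of \cite{YY22}, with arbitrary size and orientation.
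\item If $c_1=c_3=0$ and $c_4\ne c_2$, five lumps lie on the slower ring $z^5\sim-45(c_4-c_2)T$, and one stays near the center.
\item If $c_1=c_3=0$ and $c_4=c_2$, the solution is a bound state of order three.
\end{enumerate}
These are exactly the possibilities allowed by (P1) and (P2) for $d=3$.

\section{Proofs of Theorems~\ref{T1} and \ref{T2}}\label{sec4}

Let $V(T)=e^{T\partial^2}\spn\{p_1,\dots,p_N\}$ and $(S_\rho f)(\xi)=f(\rho\xi)$. Then
\begin{equation}\label{conj}
S_\rho\,\xi\,S_\rho^{-1}=\rho\xi,\qquad S_\rho\,\partial\,S_\rho^{-1}=\rho^{-1}\partial,\qquad e^{T\partial^2}\xi\,e^{-T\partial^2}=\xi+2T\partial .
\end{equation}
We represent an $N$-dimensional subspace of $\mathcal P$ by the exterior product of a basis. The Wronskian is a linear map on $\bigwedge^N\mathcal P$, and it does not vanish on any nonzero decomposable vector. The Wronskian of $S_\rho V(T)$ is a multiple of $W(\rho\zeta,T)$.

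\subsection{Every solution has a pattern}

\begin{lem}\label{L3}
For $0\le q\le\frac12$, the limit $V_q=\lim_{T\to+\infty}S_{T^q}V(T)$ exists in the Grassmannian, and its Wronskian is a multiple of $P_q$. If $q<\frac12$, then $V_q=U_{N,k}(\kappa)$ and $P_q=\Theta_k(\cdot\,;\kappa)$ for some $k\le d$, where $\kappa_j=0$ unless $jq\in\Z$.
\end{lem}

\begin{proof}
The vector $\bigwedge_iS_{T^q}e^{T\partial^2}p_i$ is a finite sum of real powers of $T$ with constant coefficients. Its leading coefficient is decomposable, since decomposable vectors form a closed cone. This coefficient represents $V_q$. Its Wronskian is nonzero, so it is proportional to the leading coefficient of $W(T^q\zeta,T)$, that is, to $P_q$.

Let $q<\frac12$. Fix a real $c$ and put $T'=T+cT^{2q}$, so that $T'/T\to1$. By Eq.~(\ref{conj}),
\[
e^{c\partial^2}S_{T^q}V(T)=S_{T^q}V(T')=S_{(T/T')^q}\,S_{(T')^q}V(T').
\]
In the limit, $e^{c\partial^2}V_q=V_q$. Thus $V_q$ is $\partial^2$-invariant, and Lemma~\ref{L2}(b) applies. The degree of $P_q$ is nondecreasing in $q$ and equals $\Delta_d$ just below $\frac12$, so $k\le d$.

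By the definition of $P_q$, the power $\zeta^{\Delta_k-j}$ can occur in it only if $jq\in\Z$. Suppose that $j$ is the least index with $\kappa_j\ne0$ and $jq\notin\Z$. No product of nonzero lower parameters has weight $j$. By Lemma~\ref{L2}(a), the coefficient of $\zeta^{\Delta_k-j}$ is then nonzero, which is a contradiction.
\end{proof}

Let $q_1>\dots>q_L$ be the values in $(0,\frac12)$ at which $P_q$ is not a monomial. Lemma~\ref{L3} gives (P1). The order of $P_{q_r}$ at zero equals the degree of $P_{q_{r+1}}$, which gives (P2) and $k_0=d$. The vectors $\kappa^{(r)}$ and $\kappa^c$ are unique by Lemma~\ref{L2}(a). This proves Theorem~\ref{T1}(a).

\subsection{Every pattern occurs}

For odd $j$ and integers $0\le l<j/2$, define
\[
A_{j,l}=(\xi/2)^l\,\partial^{\,j-l}.
\]
These operators generate additional symmetries in the sense of \cite{OS}. Since $A_{j,l}$ lowers degrees by $j-2l\ge1$, the operator $\exp(cA_{j,l})$ is polynomial in $c$ and preserves leading terms. Applied to each $p_i$, it therefore acts on $\X$.

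\begin{lem}\label{L4}
Replacing $p$ by $\exp(cA_{j,l})p$ leaves $V_q$ unchanged for $l/j<q\le\frac12$. For $q=l/j$, it replaces $V_q$ by $e^{c\partial^j}V_q$.
\end{lem}

\begin{proof}
By Eq.~(\ref{conj}),
\[
S_{T^q}e^{T\partial^2}A_{j,l}\,e^{-T\partial^2}S_{T^q}^{-1}
=T^{\,l-jq}\left(\partial+\tfrac12T^{2q-1}\xi\right)^l\partial^{\,j-l}.
\]
As an operator on $\mathcal P$, the right side tends to $0$ if $l/j<q\le\frac12$. It tends to $\partial^j$ if $q=l/j$. Exponentiate it and apply the result to $S_{T^q}V(T)\to V_q$.
\end{proof}

The transformation may alter the smaller scales. We therefore fix the scales one at a time, from the outside inward.

Fix $\Pi$. Write the right side of Eq.~(\ref{has}) as $\Theta_{k(q)}(\zeta;\kappa(q))$, where $\kappa(q)=0$ in the monomial cases. If $d=0$ there is nothing to prove. Otherwise, list the distinct fractions $l/j$ with odd $j\le2d-1$ and $0\le l<j/2$ as
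\[
\hat q_1>\hat q_2>\dots>\hat q_S=0 .
\]
At every other $q<\frac12$, Lemma~\ref{L3} forces $P_q$ to be a monomial. Let $\X_s$ be the set of $p$ for which Eq.~(\ref{has}) holds at $\hat q_1,\dots,\hat q_s$. Then $\X_0=\X$ and $\X_S=\X_\Pi$.

Fix $s$, and put
\[
q=\hat q_s,\qquad k=k(q),\qquad J_s=\{j\text{ odd}:\ 1\le j\le2k-1,\ jq\in\Z\}.
\]
For $p\in\X_{s-1}$, Eq.~(\ref{has}) holds at all exponents larger than $q$, so $\deg P_q=\Delta_k$. By Lemma~\ref{L3}, $V_q=U_{N,k}(\varphi(p))$ for a unique vector $\varphi(p)\in\C^{J_s}$.

The map $\varphi$ is polynomial on $\X_{s-1}$. Indeed, the leading coefficient of $W$ is fixed, and so are the monic polynomials $P_{q'}$ for all $q'>q$. Going along the Newton polygon from its top vertex, these data fix each successive vertex and its coefficient. Hence the term of $W$ that gives the leading term of $P_q$ is the same for all $p\in\X_{s-1}$. The coefficients of $P_q$ are then constant multiples of certain $W_{ij}$, which are polynomials in $p$. Lemma~\ref{L2}(a) proves the claim. By induction, $\X_s=\varphi^{-1}(\kappa(q))$ is an algebraic set.

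For $c\in\C^{J_s}$, set
\[
G(c)=\prod_{j\in J_s}\exp\big(c_jA_{j,\,jq}\big),
\]
with the factors in a fixed order. By Lemma~\ref{L4}, $G(c)$ and its inverse preserve $\X_{s-1}$, and
\[
\varphi(G(c)p)=\varphi(p)+c .
\]
Consequently $(p,c)\mapsto G(c)p$ is a bijection from $\X_s\times\C^{J_s}$ to $\X_{s-1}$. Its inverse is the polynomial map
\begin{equation}\label{step}
p\longmapsto\big(G(c)^{-1}p,\ c\big),\qquad c=\varphi(p)-\kappa(q).
\end{equation}
Composing these maps gives $\X\cong\X_\Pi\times\C^{\sum_s|J_s|}$. Applying Eq.~(\ref{step}) for $s=1,\dots,S$ is the algorithm announced after Theorem~\ref{T1}.

It remains to count. The sum $\sum_s|J_s|$ is the number of pairs $(i,l)$ with $1\le i\le d$, $0\le l\le i-1$ and $k\big(l/(2i-1)\big)\ge i$. The last condition is equivalent to $l\ge(2i-1)Q_i$. So the sum equals $M$. Since $\X$ is an affine space, the factor $\X_\Pi$ is nonempty, smooth and irreducible. This proves Theorem~\ref{T1}(b).

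\subsection{The wave field}

We first rescale $\sigma$. Let $\rho\in\C$ with $R=|\rho|\ge1$, and put $z=\rho\zeta$. Choose a basis $\psi_1,\dots,\psi_N$ of $S_\rho V(T)$ whose Wronskian
\[
\widetilde W(\zeta)=\lambda W(\rho\zeta,T)
\]
has a coefficient norm between two fixed positive constants. By compactness of the Grassmannian, the norm of $\psi_1\wedge\dots\wedge\psi_N$ is then also bounded above and below. Put
\[
H=2\rho\,h(\partial/\rho)=\partial-\frac{2}{3\rho}\partial^2+O(R^{-2}),\qquad
E=\hat x\,\alpha(\partial/\rho)+y\,\beta(\partial/\rho).
\]
Equations~(\ref{theta}) and (\ref{Phi}) and the Cauchy--Binet formula give the exact identity
\begin{equation}\label{scaled}
\sigma=C\sum_{\nu}(2R)^{-2|\nu|}\,|F_\nu|^2,\qquad
F_\nu=\det_{i,l}\big[(H^{\nu_l}e^E\psi_i)(\zeta)\big].
\end{equation}
Here $0\le\nu_1<\dots<\nu_N$, $|\nu|=\sum_l\nu_l-N(N-1)/2$, and $C>0$ does not depend on $(\hat x,y)$.

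The coordinates $\hat x$ and $y$ are real-linear in $\zeta$ with coefficients $O(R)$, so $E$ has coefficients $O(R^{-1})$. Thus each $F_\nu$ is a polynomial in $\operatorname{Re}\zeta$ and $\operatorname{Im}\zeta$ with bounded degree and bounded coefficients. The estimates below hold coefficientwise and may be differentiated. Let $F_0$ and $F_1$ be the unique terms with $|\nu|=0$ and $|\nu|=1$. Then
\begin{equation}\label{F01}
F_0=\widetilde W+O(R^{-1}),\qquad F_1=\widetilde W'+O(R^{-1}),\qquad \sigma/C=|\widetilde W|^2+O(R^{-1}).
\end{equation}

For $\rho=\rho_r$, we choose $\lambda$ so that $\widetilde W\to P_{q_r}$; this works for both signs of $T$. By Hurwitz's theorem and a count of degrees, each root of $W(\cdot\,,T)$ is either bounded or asymptotic to some $\zeta_0\rho_r$ with $\zeta_0$ in the $r$-th layer.

\medskip\noindent\emph{Proof of (iv).} Take $\rho=1$. The vector $\bigwedge_ie^{T\partial^2}p_i$ is polynomial in $T$. After division by its top power of $T$, it equals a representative of $V_0=U_{N,k_L}(\kappa^c)$ up to $O(T^{-1})$. The functionals $f\mapsto(h(\partial)^\nu f)(0)$ form a basis of the dual of $\mathcal P$, so the limiting function $\sigma$ is positive. Hence $u_\Lambda$ converges to the wave built from $V_0$, with error $O(T^{-1})$ on bounded sets.

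The space $V_0$ contains all polynomials of degree less than $g=N-k_L$. Their rows in Eq.~(\ref{Phi}) vanish for $\nu\ge g$, and the remaining $g\times g$ block has a constant nonzero determinant. So $V_0$ gives the same wave as the $k_L$-dimensional space
\[
h(\partial)^gV_0=\big(2h(\partial)/\partial\big)^g\,\partial^gV_0=U_{k_L,k_L}(\kappa^c+\kappa^0).
\]
This is the stated bound state.

\medskip\noindent\emph{Proof of (ii).} Suppose that $(1+|z|^2)|u_\Lambda|\to\infty$ along a sequence of points outside the discs, with $|T|\to\infty$. By (iv), $|z|\to\infty$. Take $\rho=z$, so that the point is $\zeta=1$. Along a subsequence, $\widetilde W$ converges to a nonzero polynomial. The roots of $\widetilde W$ are those of $W(\cdot\,,T)$ divided by $z$, and they stay away from $1$ because $z$ lies outside the discs. The limit is therefore nonzero at $\zeta=1$. Equation~(\ref{F01}) gives $u_\Lambda=O(R^{-2})$, a contradiction.

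\medskip\noindent\emph{Proof of (i).} Let $\phi=2\ln\sigma$ and $Y=2y$. In the variables $(\hat x,Y,T)$, the bilinear equation in Lemma~\ref{L1} reads
\[
u_\Lambda^2=4(\phi_{\hat x\hat x}+\phi_{YY})+\partial_{\hat x}\left(4\phi_T-\tfrac13\phi_{\hat x\hat x\hat x}\right).
\]
Integrate over $\rho_rD$ and apply the divergence theorem. On the boundary, $\sigma/C\to|P_{q_r}|^2>0$. The flux of $\nabla\phi$ is scale invariant, so it tends to the flux of $4\nabla\ln|P_{q_r}|$ through $\partial D$, which is $8\pi\mu$. Also, $\phi_{\hat x\hat x\hat x}=O(R^{-3})$ there.

Changing $T$ to $T+cR^2$ at fixed $\rho$ and $C$ replaces $\psi_i$ by $\exp(cR^2\rho^{-2}\partial^2)\psi_i$. Hence $\phi_T=O(R^{-2})$ on the boundary, whose length is $O(R)$. The last two terms thus contribute $o(1)$. Since $dx\,dy=\frac12d\hat x\,dY$, the limit is $16\pi\mu$. Direct integration of Eq.~(\ref{u1}) gives $\iint u_1^2\,dx\,dy=16\pi$.

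\medskip\noindent\emph{Proof of (iii).} Take $\rho=\rho_r$. Since $F_0\to P_{q_r}$ with derivatives and $\zeta_0$ is simple, $F_0$ has a zero $\zeta_*\to\zeta_0$. Put $x_0+2\ii y_0=\rho\zeta_*$, $Z=\rho(\zeta-\zeta_*)$ and $\langle Z\rangle=1+|Z|$. For $|Z|\le R$, Taylor expansion at $\zeta_*$ and Eq.~(\ref{F01}) give
\[
\frac{\rho F_0}{\widetilde W'(\zeta_*)}=Z+\varepsilon_0,\qquad \frac{F_1}{\widetilde W'(\zeta_*)}=1+\varepsilon_1,
\]
where $\partial_x^l\varepsilon_0=O(R^{-1}\langle Z\rangle^{2-l})$ and $\partial_x^l\varepsilon_1=O(R^{-1}\langle Z\rangle^{1-l})$ for $l=0,1,2$. The terms with $|\nu|\ge2$ in Eq.~(\ref{scaled}) are $O(R^{-4})$, and each $x$ derivative gains a factor $R^{-1}$. Therefore
\[
\frac{R^2\sigma}{C|\widetilde W'(\zeta_*)|^2}=\left(|Z|^2+\tfrac14\right)(1+\varepsilon),\qquad
\partial_x^l\varepsilon=O\big(R^{-1}\langle Z\rangle^{1-l}\big),\quad l=0,1,2 .
\]
For small $\delta$ and large $R$, we have $|\varepsilon|\le\frac12$ on $|Z|\le2\delta R$. There $\partial_x^2\ln(1+\varepsilon)=O(R^{-1})$, which proves Eq.~(\ref{profile}).

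To locate $\zeta_*$, we expand $F_0$ one order further. The first-order part of $H$ contributes only through the column $\nu_N=N-1$, since elsewhere it duplicates a column. The first-order part of $E$ is a shift of $T$. With $\alpha_2=[w^2]\alpha$ and $\beta_2=[w^2]\beta$,
\[
F_0=\widetilde W-\frac{2(N-1)}{3\rho}\widetilde W'+(\alpha_2\hat x+\beta_2y)\,\lambda\,\partial_TW(\rho\zeta,T)+O(R^{-2}),
\]
where $\partial_T$ acts on the second argument. Every monomial of $\lambda W(\rho\zeta,T)$ has a bounded coefficient, so the third term is $O(R/|T|)$. Since $z(T)/\rho$ is a simple zero of $\widetilde W$, we obtain
\[
\zeta_*=\frac{z(T)}{\rho}+\frac{2(N-1)}{3\rho}+O\big(R/|T|+R^{-2}\big).
\]
Multiplying by $\rho$ gives Eq.~(\ref{position}). This completes the proof of Theorem~\ref{T2}.

\section{Types of patterns and their codimensions}\label{sec5}

The \emph{type} of a pattern is the list $(q_1,k_1;\dots;q_L,k_L)$. It records the expansion rate $q_r$ of each layer and the number $\Delta_{k_{r-1}}-\Delta_{k_r}$ of its lumps, counted by mass. Conditions (P1) and (P2) restrict the type only implicitly. We now solve them.

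\subsection{Main results}

For rational $q_r$, let $b_r$ be its denominator in lowest terms. Let $m_r$ be the number of odd integers in $[1,2k_{r-1}-1]$ that are divisible by $b_r$.

\begin{thm}\label{T3}
Let $\Lambda$ be any index vector, and put $k_0=d$. A list $(q_1,k_1;\dots;q_L,k_L)$ with $\frac12>q_1>\dots>q_L>0$ is the type of some $u_\Lambda$ if and only if, for each $r$, the number $q_r$ is rational, $m_r\ge1$, and
\begin{equation}\label{rule}
2k_r+1=\big|\,2k_{r-1}+1-2b_rs_r\,\big|\quad\text{for an integer } s_r \text{ with } 1\le s_r\le2m_r-1 .
\end{equation}
Take the least such $s_r$. Then the parameters of this type form a locally closed algebraic subset of $\X$ of complex codimension
\begin{equation}\label{codim}
\sum_{i=1}^d\Big(i-\big\lceil(2i-1)Q_i\big\rceil\Big)-k_L-\sum_{r=1}^L\min(s_r,\,2m_r-s_r).
\end{equation}
Exactly one type has codimension zero, namely
\[
L=\lfloor d/2\rfloor,\qquad k_r=d-2r,\qquad q_r=\frac{d+1-2r}{2d+3-4r}.
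\]
It occupies a dense open subset of $\X$, and its layers are single rings.
\end{thm}

So there are finitely many types, and both the list and the codimensions depend only on $d$. The last statement proves, for every $\Lambda$, that the concentric rings of \cite{YY24} are generic.

It is known that the multiplicities of Adler--Moser roots are triangular numbers \cite{DG,YY25}. The multiplicity at zero is also known when a single $\kappa_j$ is nonzero \cite{YY21}. Rule~(\ref{rule}) covers all parameter vectors allowed by (P1).

\subsection{Examples}

For $d=3$, Eq.~(\ref{codim}) gives the codimensions $0,1,2,3$ to the four cases of Example~1. These agree with the numbers of equations found there directly.

\textbf{Example 2.} Let $d=4$. This covers $\Lambda=(1,3,5,7)$ and the vector $\Lambda=(2,4,6,8,10)$ of Example~4 in \cite{YY24}. There are exactly eight types.
\begin{center}
\begin{tabular}{llc}
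\hline
type & inner region & codimension\\
\hline
$(3/7,2;\ 1/3,0)$\quad & rings of 7 and 3 lumps & 0\\
$(3/7,2)$ & ring of 7 around a bound state of order 2\quad & 1\\
$(2/5,0)$ & two rings of 5 with a common rate & 1\\
$(1/3,1)$ & triangle of 10, one of them at the center & 2\\
$(2/7,2)$ & ring of 7 around a bound state of order 2 & 3\\
$(1/5,0)$ & two rings of 5 with a common rate & 4\\
$(1/7,2)$ & ring of 7 around a bound state of order 2 & 5\\
$L=0$ & bound state of order 4 & 6\\
\hline
\end{tabular}
\end{center}
The first row is the pattern of \cite{YY24}, and the fourth contains that of \cite{YY22}. The double rings are the roots of $\Theta_4=\zeta^{10}+315\kappa_5\zeta^5-4725\kappa_5^2$.

\textbf{Example 3.} For $d=5$ there are seventeen types. Seven begin with a layer of denominator $9$, three with denominator $7$, two with denominator $5$ and four with denominator $3$, and one has no layer. The closing remark of \cite{YY24} mentions a ring of nine lumps around a triangle of six. This is the type $(4/9,3;\ 1/3,0)$, of codimension one. The same outer ring can also enclose a ring of five with exponent $1/5$ and a center lump (codimension two), or a bound state of order three (codimension three).

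\section{Proof of Theorem~\ref{T3}}\label{sec6}

\subsection{The order of the zero root}

For $\kappa\in\C^k$, let $I$ be the space of polynomials $f(w)$ such that the odd part of $f(w)e^{K(w)}$ is $O(w^{2k+1})$.

\begin{lem}\label{L5}
Let $g$ be the least degree of a nonzero element of $I$. Then $g\le k$, and $\Theta_k(\zeta;\kappa)$ vanishes at $\zeta=0$ to order exactly $\Delta_{k-g}$.
\end{lem}

\begin{proof}
Let $U=U_{k,k}(\kappa)$. Then $f\in I$ exactly when $(f(\partial)\psi)(0)=0$ for all $\psi\in U$. Let $\nu_1<\dots<\nu_k$ be the orders of vanishing at zero of the elements of $U$. An integer $\nu\ge0$ is missing from this list exactly when the functional $\psi\mapsto\psi^{(\nu)}(0)$ on $U$ is a combination of lower derivatives at zero. This means that $I$ has an element of degree $\nu$.

Since $w^2I\subset I$, the list contains $\nu-2$ together with each $\nu\ge2$. It therefore has the form (\ref{set}), with least missing integer $g$ and with $k-g$ in place of $k$. The Wronskian of $U$ vanishes to order $\sum_i(\nu_i-i+1)=\Delta_{k-g}$.
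\end{proof}

\begin{lem}\label{L6}
Let $b$ be odd, and let $m\ge1$ satisfy $(2m-1)b\le2k-1<(2m+1)b$. Consider the nonzero vectors $\kappa\in\C^k$ supported on $j=b,3b,\dots,(2m-1)b$. The order $\Delta_{k'}$ at zero occurs for such a vector if and only if
\[
2k'+1=|2k+1-2bs|\quad\text{for some integer } 1\le s\le2m-1 .
\]
The vectors that give this order form a set of dimension $\min(s,2m-s)$, where $s$ is the least solution.
\end{lem}

\begin{proof}
Note first that $bs\le k$ implies $s\le m$, and that $bs>k$ implies $s\ge m$. Note also that a series with constant term $1$ is even modulo $w^j$ exactly when its logarithm is.

\emph{Necessity.} An element $f\in I$ of least degree $g=k-k'$ is unique up to a factor. The space $I$ is invariant under $w\mapsto e^{2\pi\ii/b}w$. Hence we can write $f=w^\ell f_0(w^b)$ with $f_0(0)=1$; let $e=\deg f_0$. The integer $\ell\le k$ is even, since otherwise $fe^K$ would begin with a forbidden odd power.

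Suppose that $\ell=0$. Then $-K$ agrees with the odd part of $\ln f_0(w^b)$ modulo $w^{2k+1}$. So the $e$ free coefficients of $f_0$ determine $\kappa$, and $e\ge1$. With $s=e$ we have $bs=g\le k$ and $2k'+1=2k+1-2bs$. These vectors form a set of dimension at most $s=\min(s,2m-s)$.

Suppose that $\ell\ge2$. Since $w^{-2}f\notin I$, the odd part of $f_0(w^b)e^K$ has order exactly $2k+1-\ell$. It is a series in $w^b$, so $2k+1-\ell=(2\mu+1)b$ with $0\le\mu\le m-1$. Put $s=2\mu+1-e\le2m-1$. Then $g=2k+1-bs$, which gives $bs>k$ and $2k'+1=2bs-(2k+1)$. The first $\mu$ parameters $\kappa_b,\dots,\kappa_{(2\mu-1)b}$ are determined by $f_0$. These vectors thus form a set of dimension at most
\[
e+m-\mu=m+\mu+1-s\le2m-s=\min(s,2m-s).
\]

\emph{Sufficiency.} Let $1\le s\le2m-1$. If $bs\le k$, set $\ell=0$, $e=s$ and $c=0$. If $bs>k$, set $\ell=2k+1-(2m-1)b$ and $e=2m-1-s$, and choose any $c\ne0$. Choose $f_0$ of degree $e$ with $f_0(0)=1$ such that $f_0(v)$ and $f_0(-v)$ are coprime. Define $K$ by
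\[
K(w)\equiv-\big[\ln f_0(w^b)\big]_{\rm odd}+c\,w^{(2m-1)b}\pmod{w^{2k+1}}.
\]
Then $f=w^\ell f_0(w^b)$ belongs to $I$. Its degree is $bs$ or $2k+1-bs$ respectively, and lies between $1$ and $k$.

We claim that this degree is minimal. Let $\tilde f\in I$ be nonzero with $\deg\tilde f\le\deg f$. Both $fe^K$ and $\tilde fe^K$ are even modulo $w^{2k+1}$, and $K$ is odd. Hence
\[
f(w)\tilde f(-w)-f(-w)\tilde f(w)=O(w^{2k+1}).
\]
The left side has degree at most $2k$, so it vanishes. By coprimality, $\tilde f=\chi(w)f_0(w^b)$ with an even polynomial $\chi$ of degree at most $\ell$. If $\ell>0$, the odd part of $\tilde fe^K$ has order $\operatorname{ord}\chi+(2m-1)b$, which forces $\operatorname{ord}\chi\ge\ell$. In both cases $\tilde f$ is a multiple of $f$.

Lemma~\ref{L5} now gives the required $k'$, and $\kappa\ne0$ because $\deg f\ge1$. Moreover, $\kappa$ determines $f$, and hence $f_0$ and $c$. So the family just constructed has dimension $s$ in the first case and $e+1=2m-s$ in the second.

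Finally, suppose that two values $s<s'$ give the same $k'$. Then $b(s+s')=2k+1$, so $s+s'=2m+1$. The dimensions are $s$ and $2m-s'=s-1$. The least solution therefore gives the dimension of the whole set.
\end{proof}

\subsection{The codimension formula}

For odd $j$, the condition $jq_r\in\Z$ means that $b_r$ divides $j$. Once the type is fixed, (P1) and (P2) constrain each $\kappa^{(r)}$ separately, and $\kappa^c$ is free. By Lemma~\ref{L6}, patterns of a given type exist exactly when Eq.~(\ref{rule}) holds, and they form a set of dimension
\[
k_L+\sum_{r=1}^L\min(s_r,2m_r-s_r).
\]
By Theorem~\ref{T1}(b), all of them are realized.

The type fixes the relevant part of the Newton polygon of $W$. The parameters of that type are thus defined by the vanishing of some $W_{ij}$ and the nonvanishing of others, so they form a locally closed set. On this set the pattern is a regular function, by Lemma~\ref{L2}(a). It maps the set onto the patterns of that type, and by Theorem~\ref{T1}(b) every fiber has dimension $\dim\X-M$. Adding the dimensions of the base and the fiber gives Eq.~(\ref{codim}).

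Now consider the last type in the theorem. With $k=k_{r-1}$ we have $q_r=(k-1)/(2k-1)$, so $b_r=2k-1$ and $m_r=s_r=1$. Only $\kappa_{2k-1}$ is nonzero, and the layer is a ring. Its contribution to $M$ is $1$ from $i=k$, and $0$ from $i=k-1$, because
\[
\left\lceil\frac{(2k-3)(k-1)}{2k-1}\right\rceil=k-1 .
\]
The center has $k_L\le1$ and contributes $k_L$. Hence Eq.~(\ref{codim}) is zero. A locally closed subset of codimension zero in an affine space is open and dense, so no other type has codimension zero. This completes the proof of Theorem~\ref{T3}.

\section{Summary and Discussion}\label{sec7}

We have determined all large-time patterns of the higher-order lumps in Lemma~\ref{L1}. For a given index vector, the inner patterns are exactly the nested Adler--Moser layers that satisfy (P1) and (P2), with an arbitrary bound state of the remaining order at the center. Each pattern is realized on a smooth irreducible variety of parameters, which a finite algorithm reaches. The possible layer sizes obey rule~(\ref{rule}), and Eq.~(\ref{codim}) counts the conditions needed for each type. The triangles of \cite{YY22} and the rings of \cite{YY24} are two entries of this list, and the nongeneric cases left open in \cite{YY24} make up the rest.

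A pattern records positions to leading order, measured from the point $(12t,0)$. If a layer has a multiple root, Theorem~\ref{T2} gives the location and the mass of the corresponding cluster, but not its finer structure. We have not classified that finer structure, nor solutions with several distinct asymptotic velocities.

The proofs of Theorems~\ref{T1} and \ref{T3} use only the heat flow on a space of polynomials. They apply unchanged to any wave system whose peaks follow the roots of a Wronskian of the form (\ref{defW}).

\begin{thebibliography}{99}
\bibitem{KP} B. B. Kadomtsev and V. I. Petviashvili, On the stability of solitary waves in weakly dispersive media, Sov. Phys. Dokl. \textbf{15}, 539 (1970).
\bibitem{AS} M. J. Ablowitz and H. Segur, On the evolution of packets of water waves, J. Fluid Mech. \textbf{92}, 691 (1979).
\bibitem{Manakov} S. V. Manakov, V. E. Zakharov, L. A. Bordag, A. R. Its and V. B. Matveev, Two-dimensional solitons of the Kadomtsev--Petviashvili equation and their interaction, Phys. Lett. A \textbf{63}, 205 (1977).
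\bibitem{SA} J. Satsuma and M. J. Ablowitz, Two-dimensional lumps in nonlinear dispersive systems, J. Math. Phys. \textbf{20}, 1496 (1979).
\bibitem{PS} D. E. Pelinovsky and Yu. A. Stepanyants, New multisoliton solutions of the Kadomtsev--Petviashvili equation, JETP Lett. \textbf{57}, 24 (1993).
\bibitem{GPS} K. A. Gorshkov, D. E. Pelinovsky and Yu. A. Stepanyants, Normal and anomalous scattering, formation and decay of bound states of two-dimensional solitons described by the Kadomtsev--Petviashvili equation, JETP \textbf{77}, 237 (1993).
\bibitem{ACTV} M. J. Ablowitz, S. Chakravarty, A. D. Trubatch and J. Villarroel, A novel class of solutions of the non-stationary Schr\"odinger and the Kadomtsev--Petviashvili I equations, Phys. Lett. A \textbf{267}, 132 (2000).
\bibitem{Pel} D. Pelinovsky, Rational solutions of the KP hierarchy and the dynamics of their poles. II. Construction of the degenerate polynomial solutions, J. Math. Phys. \textbf{39}, 5377 (1998).
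\bibitem{YY22} B. Yang and J. Yang, Pattern transformation in higher-order lumps of the Kadomtsev--Petviashvili I equation, J. Nonlinear Sci. \textbf{32}, 52 (2022); arXiv:2110.00953.
\bibitem{CZ22} S. Chakravarty and M. Zowada, Classification of KPI lumps, arXiv:2204.07872 (2022).
\bibitem{CZ23} S. Chakravarty and M. Zowada, Multi-lump wave patterns of KPI via integer partitions, Physica D \textbf{446}, 133644 (2023).
\bibitem{YY24} B. Yang and J. Yang, Concentric-ring patterns of higher-order lumps in the Kadomtsev--Petviashvili I equation, arXiv:2411.17364 (2024).
\bibitem{YY26} B. Yang and J. Yang, Rogue-wave and lump patterns associated with the third Painlev\'e equation, arXiv:2604.23275 (2026).
\bibitem{QW} T. Qiu and Z. Wang, A generalized long-wave limit method with spectral perturbations, arXiv:2606.15174 (2026).
\bibitem{AM} M. Adler and J. Moser, On a class of polynomials connected with the Korteweg--de Vries equation, Commun. Math. Phys. \textbf{61}, 1 (1978).
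\bibitem{YYAM} B. Yang and J. Yang, Rogue wave patterns associated with Adler--Moser polynomials in the nonlinear Schr\"odinger equation, arXiv:2309.01554 (2023).
\bibitem{LL} H. Lin and L. Ling, Rogue wave patterns associated with Adler--Moser polynomials featuring multiple roots in the nonlinear Schr\"odinger equation, arXiv:2405.19602 (2024).
\bibitem{YY25} B. Yang and J. Yang, Triangular rogue clusters associated with multiple roots of Adler--Moser polynomials in integrable systems, arXiv:2504.01777 (2025).
\bibitem{OS} A. Yu. Orlov and E. I. Schulman, Additional symmetries for integrable equations and conformal algebra representation, Lett. Math. Phys. \textbf{12}, 171 (1986).
\bibitem{SW} G. Segal and G. Wilson, Loop groups and equations of KdV type, Publ. Math. IH\'ES \textbf{61}, 5 (1985).
\bibitem{BDS} N. Bonneux, C. Dunning and M. Stevens, Coefficients of Wronskian Hermite polynomials, Stud. Appl. Math. \textbf{144}, 245 (2020).
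\bibitem{DG} J. J. Duistermaat and F. A. Gr\"unbaum, Differential equations in the spectral parameter, Commun. Math. Phys. \textbf{103}, 177 (1986).
\bibitem{YY21} B. Yang and J. Yang, Rogue wave patterns in the nonlinear Schr\"odinger equation, Physica D \textbf{419}, 132850 (2021); arXiv:2101.00383.
\end{thebibliography}

\end{document}
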